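\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amstext,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}

\begin{document}

\title[Varieties containing upper level sets of Lelong numbers]{The degree of varieties containing upper level sets of Lelong numbers on projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent The points where a positive closed current of bidimension $(p,p)$ and mass one on $\PP^n$ has Lelong number at least $\alpha$ are shown to lie on a $p$-dimensional algebraic set of degree at most $K/\alpha$, with $K$ explicit in $n$ and $p$. The dependence on $\alpha$ is optimal, and so is the order of $\log K$ for $p\geq n/2$. The thresholds given by Chudnovsky's inequality in codimension one fail in higher codimension. We also answer questions of Ki\c{s}isel--Yaz\i c\i\ and of Heffers.
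\end{abstract}

\maketitle

\section{Introduction}

\par Throughout, $0<p<n$, $c=n-p$, and $T$ denotes a positive closed current of bidimension $(p,p)$ on $\PP^n$. Its mass is $\|T\|=\int T\wedge\omega^p$, where $\omega$ is the Fubini-Study form. Its Lelong numbers $\nu(T,x)$ define the sets
$$E_\alpha(T)=\{x:\,\nu(T,x)\geq\alpha\}\,,\qquad E^+_\alpha(T)=\{x:\,\nu(T,x)>\alpha\}\,.$$
For $\alpha>0$, Siu's theorem \cite{Siu74} places these sets on a variety of dimension $p$. We ask how small the degree of such a variety can be.

\par Let $\|T\|=1$. Extending results of \cite{C06,CG09}, Coman and Truong \cite[Theorem 1.1]{CT} proved the case $d=1$ of the following statement:

\smallskip

\noindent$(P_d)$\quad{\em For every $T$ of mass one, $E^+_{(p+1)/(p+d+1)}(T)$ lies on an algebraic set of pure dimension $p$ and degree at most $d$.}

\smallskip

\noindent The average of $p+d+1$ general hyperplanes of $\PP^{p+1}$ shows that this threshold cannot be lowered. When $c=1$, $(P_d)$ is a form of Chudnovsky's conjecture \cite{Chu}, recently proved by H\`a and Sivakumar \cite{HS} (see also \cite{DH}). When $c\geq2$, projecting to $\PP^{p+1}$ and intersecting the resulting cones gives a variety of degree $O(\alpha^{-c})$ through $E_\alpha(T)$. Self-intersection methods bound the volume of a set of dimension $\leq p$ containing $E_\alpha(T)$ by a high power of $1/\alpha$ \cite[Theorem 3.4]{CT}. They also bound the volumes of components of upper level sets \cite{DV,SV}. Our main result is a linear bound, valid for every $\alpha$ and in every codimension.

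\begin{Theorem}\label{T:1} If $\|T\|=1$ and $0<\alpha\leq1$, then $E_\alpha(T)$ lies on an algebraic set of pure dimension $p$ and of degree at most $K/\alpha$, where
$$K=\min\big\{c\cdot n!\,,\;(3n)^{3c}\big\}\,.$$
\end{Theorem}

\par The order $1/\alpha$ is optimal, as one sees from $T=[V]/\deg V$. If $(P_d)$ held for all $d$, one could take $K=p+1$. In general a much larger constant is needed:

\begin{Theorem}\label{T:2} Let $\gamma<(p!/c)^{c/n}$. There are arbitrarily small $\alpha>0$, and currents $T$ with $\|T\|=1$, such that every algebraic set of pure dimension $p$ containing $E_\alpha(T)$ has degree greater than $\gamma/\alpha$.
\end{Theorem}

\par So if $K(n,p)$ is the best constant in Theorem \ref{T:1}, then $\log K(n,p)$ has the exact order $c\log n$, uniformly for $p\geq n/2$ and $n$ large. Section \ref{S:2} contains the proofs of these two theorems. In Section \ref{S:3} we return to $(P_d)$, and show that it already fails for space curves.

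\begin{Theorem}\label{T:3} Statement $(P_2)$ holds for all $p$ and $n$. Statement $(P_d)$ is false for $p=1$, $n\geq3$, and $d=4k-1$ with $k\geq8$. It is also false for infinitely many $d$ whenever $p\geq10$ and $n\geq p+2$.
\end{Theorem}

\par The last two theorems allow exceptional points. On $\PP^2$, Coman \cite{C06} showed that, apart from one point, $E^+_{1/2}(T)$ lies on a line and $E^+_{2/5}(T)$ on a conic. Ki\c{s}isel and Yaz\i c\i\ showed that, apart from two points, $E^+_{1/3}(T)$ lies on a cubic \cite{KY1} and $E^+_{3/(d+5)}(T)$ on a curve of degree $d$ \cite{KY2}. They asked whether $3/(d+5)$ can be replaced by $2/(d+3)$, and showed that this value would be sharp. It can, and one exceptional point is enough.

\begin{Theorem}\label{T:4} If $n=2$, $\|T\|=1$ and $d\geq1$, then $|E^+_{2/(d+3)}(T)\setminus C|\leq1$ for some curve $C$ of degree at most $d$.
\end{Theorem}

\par For $p\geq2$, \cite[Theorem 1.3]{CT} covers $E^+_{(3p-1)/(3p+2)}(T)$ by $\binom{p+2}{3}$ conics and as many points, unless it lies in a $p$-plane. The next result replaces this cover by a curve of degree $p+1$, which is optimal.

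\begin{Theorem}\label{T:5} Let $\|T\|=1$ and $E=E^+_{(3p-1)/(3p+2)}(T)$. Then $E$ lies in a $p$-plane, or $E$ lies on $p+1$ lines through one point, or $|E\setminus C|\leq p$ for some curve $C$ of degree at most $2$.
\end{Theorem}

\par For $p=1$ this removes the hypothesis $|E|>37$ from \cite[Theorem 3.3]{CT}, and answers the question at the end of \cite{He}. Section \ref{S:4} is devoted to Theorems \ref{T:4} and \ref{T:5}.

\section{Proofs of Theorems \ref{T:1} and \ref{T:2}}\label{S:2}

\subsection{Proof of Theorem \ref{T:1}} Let $R_k$ be the space of forms of degree $k$ on $\CC^{n+1}$. For $A\subset\PP^n$, let $I(A)_k\subset R_k$ consist of the forms vanishing on $A$, and let $h(A,k)$ be its codimension. We call positive weights $w_x$ on a finite set $B\subset\PP^n$ {\em admissible} if
$$\sum_{x\in B}w_x\mult_x\Gamma\leq\deg\Gamma\quad\text{for every irreducible curve }\Gamma\subset\PP^n\,.$$
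The current enters the proof only through our first lemma, a version of the Green function method of \cite{C06,CG09}.

\begin{Lemma}\label{L:green} Let $w$ be admissible on $B$ and let $\varepsilon>0$. There is a positive closed current $S$ of bidegree $(1,1)$ and mass one, smooth off $B$, with $\nu(S,x)>w_x-\varepsilon$ on $B$. Moreover, $\sum_{x\in B}w_x^p\,\nu(T,x)\leq\|T\|$.
\end{Lemma}

\begin{proof} On the blow-up of $\PP^n$ along $B$, with hyperplane class $H$ and exceptional divisors $D_x$, the class $H-\sum w_xD_x$ is nef. Since $H-\delta\sum D_x$ is ample for small $\delta>0$, there are rational $w'_x>w_x-\varepsilon$ such that $H-\sum w'_xD_x$ is ample. So for some $m$ there are forms $Q_j\in R_m$ vanishing to order at least $mw'_x$ at each $x\in B$, with no other common zero. Take $S=\frac{1}{2m}\,dd^c\log\sum|Q_j|^2$. By \cite{D93}, the measure $T\wedge S^p$ is well defined, has total mass $\|T\|$, and has mass at least $\nu(S,x)^p\nu(T,x)$ at $x$. Now let $\varepsilon\to0$.
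\end{proof}

\par The next lemma is needed only for the constant $(3n)^{3c}$. Its last step uses Frobenius powers as in \cite{HS,DH}.

\begin{Lemma}\label{L:frob} Let $B$ be finite, $h(B,k)=|B|$, and $t>1$. There is a subset $B'\subset B$ on which the constant weight $1/t$ is admissible, such that
$$n!\,|B|\leq\Big(n+\frac{k+n}{t-1}\Big)^n|B'|\,.$$
\end{Lemma}

\begin{proof} Assume $B\subset\CC^n$, and let $B'$ be a maximal subset on which $1/t$ is admissible. Since $\mult_x\Gamma\leq\deg\Gamma$, maximality shows that each $x\in B\setminus B'$ lies on an irreducible curve $\Gamma$ with $\sum_{y\in B'}\mult_y\Gamma>(t-1)\deg\Gamma$. Let $\ell$ be a large prime, $D=\ell(k+n)$, and $m=n\ell+\lceil D/(t-1)\rceil$. Suppose that a polynomial of degree $\leq D$ vanishes to order $m$ on $B'$. By B\'ezout's theorem, its derivatives of order $<n\ell$ vanish on all these curves, so it vanishes to order $n\ell$ on $B$. Hence
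$$\rho\leq\binom{m+n-1}{n}|B'|\,,$$
where $\rho$ is the rank of the map sending a polynomial of degree $\leq D$ to its Taylor coefficients of order $<n\ell$ at the points of $B$.

\par It suffices to show that $\rho\geq\ell^n|B|$ and to let $\ell\to\infty$. Choose polynomials $P_x$ of degree $\leq k$ with $P_x(y)=\delta_{xy}$ on $B$. Their coefficients and the coordinates of the points generate a finitely generated subring of $\CC$. For all large $\ell$, this ring maps to a field $\mathbb F$ of characteristic $\ell$. The polynomials $z^aP_x^\ell$, with $x\in B$ and $0\leq a_i<\ell$, have degree $\leq D$ and give a basis of
$$\bigoplus_{y\in B}\mathbb F[z]/\big((z_1-y_1)^\ell,\dots,(z_n-y_n)^\ell\big)\,.$$
The ideal at $y$ contains all polynomials vanishing there to order $n\ell$. Thus the matrix of our map has rank at least $\ell^n|B|$ over $\mathbb F$, and hence over $\CC$.
\end{proof}

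\begin{Lemma}\label{L:tri} Let $\|T\|=1$, and let $B_0,B_1,\dots$ be disjoint subsets of a finite set $Z\subset E_\alpha(T)$. Assume that for every $k$ and $x\in B_k$ there is $P_x\in R_k$ which is nonzero at $x$ and vanishes at the other points of $\bigcup_{j\geq k}B_j$. Then
$$(i)\;\;\sum_{k\geq0}\frac{|B_k|}{(k+1)^p}\leq\frac1\alpha\;,\qquad(ii)\;\;n!\sum_{k\geq2n^3}\frac{|B_k|}{k^p}\leq\frac{165\,n^{2c+2}}{\alpha}\;.$$
\end{Lemma}

\begin{proof} $(i)$ Given an irreducible curve $\Gamma$ meeting $\bigcup B_j$, take $x\in\Gamma\cap B_k$ with $k$ least. Take a linear form $l$ vanishing at $x$ but not on $\Gamma$. B\'ezout's theorem for $lP_x$ shows that the multiplicities of $\Gamma$ on $\bigcup B_j$ add up to at most $(k+1)\deg\Gamma$. So the weights $1/(j+1)$ on $B_j$ are admissible, and Lemma \ref{L:green} applies.

\par $(ii)$ Put $\theta=1+1/p$, $\kappa_i=2n^3\theta^i$ and $t_i=\kappa_i/n^2$. For $i\geq1$, let $A_i$ be the union of the $B_k$ with $\kappa_{i-1}\leq k<\kappa_i$. The values of the $P_x$ form a triangular matrix, so $h(A_i,\lfloor\kappa_i\rfloor)=|A_i|$. Since $\kappa_i\geq2n^3$, we have $(\kappa_i+n)/(t_i-1)\leq n^2+n$. Lemma \ref{L:frob} gives $A'_i\subset A_i$, on which $1/t_i$ is admissible, with $n!\,|A_i|\leq e^2n^{2n}|A'_i|$. As $\theta^p\leq e$,
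\begin{equation}\label{e:win}
n!\sum_{k\geq2n^3}\frac{|B_k|}{k^p}\leq e\,n!\sum_i\frac{|A_i|}{\kappa_i^p}\leq e^3n^{2c}\sum_i\frac{|A'_i|}{t_i^p}\;.
\end{equation}
Let the indices run over one residue class modulo $3n^2$. Since $\theta^p\geq2$, we then have $t_j\geq p\kappa_i$ for $j>i$. We claim that the weights $1/(\theta t_i)$ on these sets $A'_i$ are admissible. Given $\Gamma$, take $x\in\Gamma\cap A'_i$ with $i$ least. The multiplicities of $\Gamma$ on $A'_i$ add up to at most $t_i\deg\Gamma$. Those on the later sets add up to at most $\kappa_i\deg\Gamma$, by B\'ezout's theorem for $P_x$. The weighted sum is therefore at most $\theta^{-1}(1+1/p)\deg\Gamma=\deg\Gamma$.

\par By Lemma \ref{L:green}, each residue class contributes at most $e/\alpha$ to the last sum in \eqref{e:win}. Finally, $3e^4<165$.
\end{proof}

\par Part $(ii)$ of the following lemma is a monotone form of Chardin's bound \cite{Cha} for Hilbert functions.

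\begin{Lemma}\label{L:growth} Let $q\geq1$.

\smallskip

(i) Let $V$ have pure dimension $q$ and degree $d$. Let $\Lambda$ be a linear space of codimension $q$ meeting $V$ transversally at $d$ smooth points. If $F\in R_k$ and $F|_V$ vanishes to order $>k$ at these points, then $F|_V=0$.

\smallskip

(ii) If all components of an algebraic set $W$ have dimension $\geq q$, then $h(W,k-1)\leq\frac{k}{k+q}\,h(W,k)$ for $k\geq1$.
\end{Lemma}

\begin{proof} $(i)$ The linear spaces containing $\Lambda$ as a hyperplane cut $V$ in curves, and these curves cover $V$. A component $\Gamma$ of such a curve meets $\Lambda$ in $\deg\Gamma$ points. So $F$ has more than $k\deg\Gamma$ zeros on $\Gamma$, and $F|_\Gamma=0$.

\par $(ii)$ Let $V_1,V_2,\dots$ be the components of $W$. Then $h(W,k)$ is the sum of the dimensions of the spaces $I(V_1\cup\dots\cup V_{j-1})_k|_{V_j}$. It is thus enough to prove that
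$$k\dim R_1U\geq(k+q)\dim U$$
when $V$ is irreducible, $q=\dim V$, and $U$ is a subspace of $R_{k-1}|_V$.

\par Choose affine coordinates $(y,z)\in\CC^q\times\CC^{n-q}$ so that $\Lambda=\{y=0\}$ is as in $(i)$, with the $d$ points in this chart. A polynomial on $V$ has a Taylor series in $y$ at each of the $d$ points. Index the coefficients by pairs $(i,b)$, where $1\leq i\leq d$ and $b\in\mathbb N^q$. Order the pairs by $|b|$, then by $i$, then lexicographically. Let $\mathrm{in}(U)$ be the set of first nonzero positions of the nonzero elements of $U$. It has $\dim U$ elements, and by $(i)$ they satisfy $b_0:=k-1-|b|\geq0$.

\par Multiplication by $1,y_1,\dots,y_q$ sends $(i,b)\in\mathrm{in}(U)$ to the elements $(i,b+e_l)$ of $\mathrm{in}(R_1U)$, $0\leq l\leq q$, where $e_0=0$. Give the $l$-th of these arrows the weight $b_l+1$. The total weight leaving $(i,b)$ is $k+q$. The total weight arriving at any $(i,b')$ is at most $(k-|b'|)+|b'|=k$. The inequality follows.
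\end{proof}

\par The variety in Theorem \ref{T:1} will be a tangent cone, obtained as follows.

\begin{Lemma}\label{L:cone} Let $J=\bigoplus J_k$ be a homogeneous ideal with $J_0=0$ and $J_k=R_k$ for large $k$. Let $a_k=\dim R_k/J_k$, and let $N_k\subset\PP^n$ be the zero set of $J_k$. There is an algebraic set $Y$ of pure dimension $p$, with
\begin{equation}\label{e:degY}
\deg Y\leq c!\sum_{k\geq0}a_k\binom{k+c-1}{c-1}\Big/\binom{k+n}{n}\,,
\end{equation}
which contains, for every $k$, all points $x\in N_k$ with $\dim_xN_k\leq p$.
\end{Lemma}

\begin{proof} We first estimate the restriction of $J$ to a general $c$-dimensional subspace $L\subset\CC^{n+1}$; the estimate is a weak form of Green's restriction theorem \cite{Gr}. The codimension of $J_k|_L$ is $\lambda_k=\dim(J_k^\perp\cap\Sym^kL)$, where $J_k^\perp\subset\Sym^k\CC^{n+1}$ has dimension $a_k$. So $\lambda_k$ is at most the trace of the product of the orthogonal projections onto $J_k^\perp$ and $\Sym^kL$. By Schur's lemma, the average of the second projection over the unitary group is the scalar $\binom{k+c-1}{c-1}/\binom{k+n}{n}$. A general $L$ minimizes all the $\lambda_k$. For such $L$, the number $c!\sum\lambda_k$ is therefore at most the right side of \eqref{e:degY}.

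\par Let $g=(g_1,\dots,g_m)$ be homogeneous generators of $J$. Let $f=(f_1,\dots,f_c)$ be general linear combinations of them with constant coefficients; the $f_i$ need not be homogeneous. They generate a reduction of $J\mathcal O_{L,0}$ (see \cite[Chapter 8]{SH}). Lech's inequality \cite{Lech} states that in a regular local ring of dimension $c$, the multiplicity of an ideal of finite colength is at most $c!$ times its colength. Hence
$$\dim\mathcal O_{L,0}/(f)=e(J\mathcal O_{L,0})\leq c!\sum\lambda_k\,.$$
So the germ $\{f=0\}$ at $0\in\CC^{n+1}$ has pure dimension $p+1$ and multiplicity at most $c!\sum\lambda_k$. Its projectivized tangent cone $Y$ has pure dimension $p$ and satisfies \eqref{e:degY}.

\par Let $G\subset\CC^{n+1}\times\PP^n\times\PP^{m-1}$ be the closure of $\{(z,[z],[g(z)]):z\neq0\}$. It is irreducible of dimension $n+1$. The $c$ general linear forms on $\PP^{m-1}$ that define $f$ cut out a subset $G'\subset G$. The components of $G'$ have dimension $\geq p+1$, while $\dim(G'\cap\{z=0\})\leq p$. Therefore any point $(0,x,\xi)\in G'$ is a limit of points of $G'$ with $z\neq0$, which forces $x\in Y$. Consequently, if $x\notin Y$, there is $\eta>0$ such that
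\begin{equation}\label{e:fg}
|f(z)|\geq\eta|g(z)|>0\quad\text{for small $z\neq0$ with $[z]$ near $x$}\,.
\end{equation}

\par Suppose now that $x\in N_k\setminus Y$ and $\dim_xN_k\leq p$. We may view $x$ as a point of $\{z_0=1\}\subset\CC^{n+1}$. In this hyperplane, choose a small $c$-dimensional ball $\Omega$ centered at $x$ with $\overline\Omega\cap N_k=\{x\}$. The generators of degree $\leq k$ all vanish at $x$, and they have no common zero on $\partial\Omega$. So for small $t\neq0$ we have $|f(tx)|=O(|t|^{k+1})$, whereas \eqref{e:fg} gives
$$r:=\min_{u\in\partial\Omega}|f(tu)|\geq\eta'|t|^k$$
with $\eta'>0$ independent of $t$. Fix a small $t$ with $|f(tx)|<r$. Then $u\mapsto f(tu)$ is a proper holomorphic map from the nonempty open set $\{u\in\Omega:|f(tu)|<r\}$ to the ball of radius $r$ in $\CC^c$. Such a map is finite, hence onto. So it has a zero, contradicting \eqref{e:fg}.
\end{proof}

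\par We now construct the ideal. Passing to points that impose independent conditions is the idea of Chudnovsky's proof in the plane \cite{Chu}. The high-dimensional parts of base loci, called $W_k$ below, play a role like that of the envelopes in \cite{Wa}.

\begin{proof}[Proof of Theorem \ref{T:1}] For $c=1$ the classical bound of Waldschmidt and Skoda gives degree at most $n/\alpha$ (see \cite{D82}), so let $c\geq2$. An algebraic set of pure dimension and degree at most $D=\lfloor K/\alpha\rfloor$ is cut out by forms of degree $D$. Some finite $Z\subset E_\alpha(T)$ satisfies $I(Z)_D=I(E_\alpha(T))_D$. It therefore suffices to cover a nonempty finite set $Z\subset E_\alpha(T)$.

\par Set $Z_0=Z$. Given $Z_k$, let $J_k=I(Z_k)_k$ and let $N_k$ be its zero set. Let $W_k$ be the union of the components of $N_k$ of dimension $>p$, and put $Z_{k+1}=Z_k\cap W_k$. The sets $Z_k$ decrease, and they are eventually empty because $N_k=Z_k$ for $k\geq|Z|$. So $J=\bigoplus J_k$ is an ideal as in Lemma \ref{L:cone}. Each point of $Z$ belongs to some $Z_k\setminus Z_{k+1}\subset N_k\setminus W_k$. Hence the set $Y$ given by that lemma contains $Z$.

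\par It remains to estimate \eqref{e:degY}. We have $a_k=h(Z_k,k)=h(N_k,k)$. Put
$$a'_k=h(Z_{k+1},k)\leq h(W_k,k)\,,\qquad b_k=a_k-a'_k\,.$$
Choose a set $B_k\subset Z_k\setminus Z_{k+1}$ of $b_k$ points whose evaluation functionals are independent on $I(Z_{k+1})_k$. These sets satisfy the hypothesis of Lemma \ref{L:tri}.

\par Multiplication by a general linear form embeds $I(W_k)_{k-1}/I(N_k)_{k-1}$ in $I(W_k)_k/I(N_k)_k$. With Lemma \ref{L:growth} $(ii)$ this gives, for $k\geq1$,
\begin{align*}
a'_{k-1}\leq h(N_k,k-1)&\leq a_k-h(W_k,k)+h(W_k,k-1)\\
&\leq a_k-\frac{p+1}{k+p+1}\,a'_k=b_k+\frac{k}{k+p+1}\,a'_k\,.
\end{align*}
Write $\langle k\rangle=k(k+1)\cdots(k+p)$. The inequality says that $a'_{k-1}/\langle k\rangle\leq b_k/\langle k\rangle+a'_k/\langle k+1\rangle$. Iterating, we get $a_k\leq b_k+\langle k+1\rangle\sum_{j>k}b_j/\langle j\rangle$. For $k<j$ we have $\langle k+1\rangle/\langle k+2\rangle\leq\langle j\rangle/\langle j+1\rangle$. So for every $k_0\geq0$,
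\begin{equation}\label{e:sum}
\sum_{k\geq k_0}\frac{a_k}{\langle k+2\rangle}\leq\sum_{j\geq k_0}b_j\Big(\frac{1}{\langle j+2\rangle}+\frac{j}{\langle j+1\rangle}\Big)\leq\sum_{j\geq k_0}\frac{b_j}{(j+1)^p}\;.
\end{equation}

\par The $k$-th term on the right of \eqref{e:degY}, including the factor $c!$, equals $c\cdot n!\,a_k/\langle k+c\rangle$. Since $c\geq2$, \eqref{e:sum} with $k_0=0$ and Lemma \ref{L:tri} $(i)$ give $\deg Y\leq c\cdot n!/\alpha$.

\par For the other bound take $k_0=2n^3$. As $a_k\leq\binom{k+n}{n}$, the terms with $k<k_0$ contribute at most $c!\binom{k_0+c-1}{c}\leq(3n^3)^c$. By \eqref{e:sum} and Lemma \ref{L:tri} $(ii)$, the others contribute at most $165\,c\,n^{2c+2}/\alpha$. Thus
$$\deg Y\leq(3^c+165\,c)\,n^{3c}/\alpha\leq(3n)^{3c}/\alpha\,.\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{T:2}} We must bound the number of general points on a variety of degree $d$. This problem was studied by Perrin \cite{Pe} and Lehmann \cite{Leh}, and the order $d^{n/c}$ is known from their work. What we need is the factor $1/p!$ in the leading term below.

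\begin{Proposition}\label{P:gen} Let $Z\subset\PP^n$ be a very general set of $s$ points. If $Z$ lies on an algebraic set $V$ of pure dimension $p$ and degree $d$, then $s\leq c\,d\binom{k+p}{p}$, where $k=\lfloor d^{1/c}\rfloor$.
\end{Proposition}

\begin{proof} For every $V$ there is a system of affine coordinates $(y,z)\in\CC^p\times\CC^c$, defined over $\mathbb Q$, in which $\{y=0\}$ meets $V$ transversally at $d$ smooth points. There are countably many choices of $d$ and of such coordinates, so we fix them. Near the $d$ points, $V$ consists of graphs $z=\varphi_i(y)$. Let $\psi_i$ be the Taylor polynomial of $\varphi_i$ of degree $k$. The tuple $\psi=(\psi_1,\dots,\psi_d)$ lies in a vector space $A$ of dimension $c\,d\binom{k+p}{p}$.

\par For $\psi\in A$, consider the polynomials $F$ of degree $\leq D$ such that no $F(y,\psi_i(y)+w)$ contains a monomial $y^bw^a$ with $|b|+(k+1)|a|\leq D$. The number of linear conditions is
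$$\frac{d}{(k+1)^c}\,\frac{D^n}{n!}+O(D^{n-1})\,,$$
and $d<(k+1)^c$. So for a large $D$, independent of $\psi$, there is a solution $F_\psi\neq0$. By Cramer's rule, $F_\psi$ can be chosen to depend regularly on $\psi$ on each piece of a finite partition of $A$ into locally closed sets.

\par If $\psi$ comes from $V$, then $F_\psi(y,\varphi_i(y))=O(|y|^{D+1})$ for all $i$, so $F_\psi$ vanishes on $V$ by Lemma \ref{L:growth} $(i)$. Thus the $s$-tuples of points lying on some such $V$ belong to the projection of
$$\{(\psi,x_1,\dots,x_s)\in A\times(\PP^n)^s:\,F_\psi(x_1)=\dots=F_\psi(x_s)=0\}\,,$$
where $F_\psi$ has been homogenized. This set has dimension at most $\dim A+s(n-1)$. If $s>\dim A$, its projection lies in a proper subvariety of $(\PP^n)^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:2}] The grid $\{1,\dots,r\}^n\subset\PP^n$ is cut out by forms of degree $r$, so the weight $1/r$ is admissible on it. In a family, nefness on one fiber implies nefness on a very general fiber \cite[Proposition 1.4.14]{La}. Applied to the blow-ups, this shows that $1/r$ is admissible on a very general set $Z$ of $r^n$ points. Take $S$ from Lemma \ref{L:green} with $\varepsilon=r^{-2}$, and set $T=S^c$. By \cite{D93}, $\|T\|=1$ and $Z\subset E_\alpha(T)$ for $\alpha=(r^{-1}-r^{-2})^c$.

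\par If a set of pure dimension $p$ and degree $d$ contains $Z$, Proposition \ref{P:gen} gives $r^n\leq c\,(d^{1/c}+p)^n/p!$. Hence
$$(\alpha d)^{1/c}\geq\Big(1-\frac1r\Big)\Big(\Big(\frac{p!}{c}\Big)^{1/n}-\frac pr\Big)\,,$$
and $\alpha d>\gamma$ once $r$ is large.
\end{proof}

\subsection{Remarks} Theorem \ref{T:1} passes to any projective manifold $X$ of dimension $n$ and degree $\delta$. Direct image by a finite linear projection $\pi:X\to\PP^n$ preserves mass and does not decrease Lelong numbers. Applying the theorem to $\pi_\star T$ and taking the preimage, we find that $E_\alpha(T)$ lies on a $p$-dimensional subvariety of $X$ of degree at most $\delta K\|T\|/\alpha$. On projective manifolds, the bound in \cite[Theorem 3.4]{CT} is therefore linear.

\par We have not determined $K(n,p)$ exactly for $c\geq2$. For fixed $c$ our bounds place it between constant multiples of $n^c$ and $n^{3c}$. For fixed $p$ we do not know whether it is bounded in $n$.

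\section{Proof of Theorem \ref{T:3}}\label{S:3}

\par Two known facts will be used here and in Section \ref{S:4}.

\smallskip

\noindent(A) If $\|T\|=1$ and $W$ is a $(p+1)$-plane, then $E^+_\alpha(T)\cap W\subset E^+_\alpha(S)$ for some positive closed current $S$ of bidegree $(1,1)$ and mass one on $W$ \cite[Lemma 2.1]{CT}.

\smallskip

\noindent(B) For such $S$ and any finite $Z\subset E^+_\alpha(S)$, there is a nonzero form $F$ on $W$ with $\ord_xF>\alpha\deg F$ on $Z$. This is the H\"ormander--Bombieri--Skoda theorem applied to a large multiple of a potential of $S$; see \cite{D82}.

\smallskip

\par The next inequality bounds the span of $E^+_\alpha(T)$ for every $\alpha$. For cycles it is the usual Hilbert--Mumford weight computation. Equality holds for every combination of $p$-planes spanned by the given points.

\begin{Proposition}\label{P:span} If $x_1,\dots,x_r$ are linearly independent, then $\sum\nu(T,x_i)\leq(p+1)\|T\|$.
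\end{Proposition}

\begin{proof} Make the $x_i$ coordinate points. The positive closed currents $T'$ of bidimension $(p,p)$ with $\|T'\|=\|T\|$ and $\nu(T',x_i)\geq\nu(T,x_i)$ for all $i$ form a nonempty compact convex set. The torus $(\CC^\star)^n$ acts on it, so by the Markov--Kakutani theorem we may assume that $T$ is invariant.

\par Let $O\simeq(\CC^\star)^j$ be an orbit. By the Skoda--El Mir and support theorems, $\mathbf 1_OT$ is a positive closed current on the coordinate subspace $\overline O$. It is zero if $j<p$, and a multiple of $[\overline O]$ if $j=p$. If $j>p$, it is given on $O$ by a positive form with constant coefficients in the $dz_i/z_i$ and their conjugates. Were this form nonzero, one of its diagonal coefficients in the coordinates $z_i$ would be a positive multiple of $\prod_{i\in I}|z_i|^{-2}$, with $|I|=j-p$, and its mass would be infinite. So $T$ is a combination of coordinate $p$-planes. Each of these contains at most $p+1$ of the $x_i$.
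\end{proof}

\begin{proof}[Proof of Theorem \ref{T:3}] By Proposition \ref{P:span}, $E^+_{(p+1)/(p+3)}(T)$ lies in a $(p+1)$-plane $W$. The theorem of \cite{HS} says that if a finite set in $\PP^N$ lies on no hypersurface of degree $d$, then a nonzero form vanishing on it to order $m$ has degree at least $m(N+d)/N$. By (A) and (B), every finite subset of our set lies on a quadric of $W$. Hence so does the whole set. This proves $(P_2)$.

\par Let $p=1$, $n\geq3$ and $k\geq8$. By a theorem of Chen \cite{Chen}, a very general quartic surface $X\subset\PP^3\subset\PP^n$ carries an irreducible nodal rational curve $Y\in|\mathcal O_X(k)|$. It has degree $4k$ and, by adjunction, $2k^2+1$ nodes. For $T=[Y]/(4k)$ the nodes lie in $E^+_{2/(4k+1)}(T)$.

\par An irreducible curve $\Gamma\not\subset X$ contains at most $4\deg\Gamma$ nodes, because $X$ is cut out by quartics. An irreducible curve $\Gamma\subset X$ other than $Y$ contains at most $\frac12\,\Gamma\cdot Y=\frac k2\deg\Gamma$ nodes. So a curve of degree at most $4k-1$ contains at most $\frac k2(4k-1)<2k^2+1$ nodes, and $(P_{4k-1})$ fails.

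\par Finally, $(p!)^2>4(p+1)^{p+2}$ holds for $p=10$, and by induction for all $p\geq10$. For these $p$ and $n=p+2$, Theorem \ref{T:2} applies with $\gamma=p+1$. For each $\alpha$ it provides, $(P_d)$ fails with $d=\lfloor(p+1)/\alpha\rfloor-p$. The same currents work for $n>p+2$, since a general linear projection onto $\PP^{p+2}$ does not increase the degree of a $p$-dimensional set.
\end{proof}

\section{Proofs of Theorems \ref{T:4} and \ref{T:5}}\label{S:4}

\subsection{Proof of Theorem \ref{T:4}} We use a vanishing theorem, an approach to such problems that goes back to \cite{EV}. If $R$ is an effective $\mathbb Q$-divisor on $\PP^2$ with $\lfloor R\rfloor=0$, its multiplier ideal $\mathcal J(R)$ has a finite zero set, which contains every point where $\mult_xR\geq2$. By Nadel's theorem, $H^1(\mathcal J(R)\otimes\mathcal O(k))=0$ when $\deg R<k+3$ \cite[Chapter 9]{La}. These points then impose independent conditions on forms of degree $k$.

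\par Let $E=E^+_{2/(d+3)}(T)$. It suffices to treat finite subsets $Z\subset E$. Indeed, suppose that the conclusion fails for $E$. Choose a finite $Z_0\subset E$ lying on no curve of degree $d$, and for each $x\in Z_0$ a finite $Z_x\subset E\setminus\{x\}$ with the same property. Then the conclusion fails for the union of these sets.

\par By (B), there is an effective $\mathbb Q$-divisor $\Delta$ with $\deg\Delta<d+3$ and $\mult_x\Delta>2$ on $Z$. Write $\Delta=D+R$, where $D=\lfloor\Delta\rfloor$ has degree $e\leq d+2$. If $e\leq d$, then $Z\setminus D$ imposes independent conditions in degree $d-e$. So a nonzero form of that degree vanishes at all but at most one of its points, and we are done.

\par If $e>d$, we claim that there is an effective divisor $G$ of degree $d+2$ through $Z$, with multiplicity $\geq2$ on $Z$ except possibly at one point $y$. If $e=d+2$, then $\deg R<1$ and we take $G=D$. If $e=d+1$, then $\deg R<2$, so $Z\subset D$. The points of $Z$ where $D$ has multiplicity one satisfy $\mult_xR>1>\frac12\deg R$. By \cite[Theorem 1.1]{C06}, all but at most one of them lie on a line $L$, and we take $G=D+L$.

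\par We may assume that the support of $G$ has degree $>d$. Suppose that $G$ has a component $G_1$ of degree $m\geq2$, necessarily of multiplicity one. A point of $Z$ outside the support of $G-G_1$ is either $y$ or a singular point of $G_1$. There are at most $\binom{m-1}{2}+1\leq\binom m2$ such points. So a nonzero form of degree $m-2$ vanishes at all but at most one of them, and we add its divisor to $G-G_1$.

\par If $G$ consists of $d+2$ distinct lines, delete two of them, keeping a line through $y$. Only their common point can be lost. If $G$ consists of one double line and $d$ simple lines, delete a simple line from its support. Only $y$ can be lost.\qed

\subsection{Proof of Theorem \ref{T:5}} Assume that $N=\dim\Span E>p$. A {\em circuit} is a minimal linearly dependent subset of $E$. Circuits are {\em skew} if the vector spaces they span are in direct sum.

\par Let first $p=1$. Proposition \ref{P:span} gives $N\leq3$. If $N=2$ we apply (A) and Theorem \ref{T:4} with $d=2$. If $N=3$, then every circuit has three points. Otherwise $E$ would contain five points which are either in general position in $\Span E$, or consist of the intersection of two conics and a point off their plane. Such points are cut out by quadrics, so the weight $1/2$ is admissible on them. By Lemma \ref{L:green} their Lelong numbers add up to at most $2$, which is impossible.

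\par Let now $p\geq2$. Proposition \ref{P:span} gives $N=p+1$. We claim that
\begin{equation}\label{e:circ}
\sum_i(|C_i|-2)\leq2\quad\text{for any skew circuits }C_1,\dots,C_j\,.
\end{equation}
Complete $\bigcup C_i$ to a spanning set $Z$ by adding $N+1-\sum(|C_i|-1)$ points of $E$. By (A) and (B), there is a form $F$ of some degree $D$ on $\CC^{N+1}$ with $D-\ord_xF<D/(N-\frac13)$ on $Z$. For a subspace $U\subset\CC^{N+1}$, let $\delta(U)$ be the degree of $F(v+u)$ in $u\in U$, for general $v$. Then $\delta$ is subadditive, $\delta(\CC^{N+1})=D$, and $\delta(x)=D-\ord_xF$.

\par Let $U$ be spanned by a circuit $C$. The top degree part of $F(v+u)$ is a form of degree $\delta(U)$ on $U$, which vanishes to order at least $\delta(U)-\delta(x)$ at $x\in C$. Restrict it to a rational normal curve of $\PP(U)$ through $C$ and a general point. This curve has degree $|C|-2$, so $2\delta(U)\leq\sum_{x\in C}\delta(x)$. Subadditivity now gives
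$$N-\tfrac13<N+1-\tfrac12\sum(|C_i|-2)\,,$$
which proves \eqref{e:circ}. In particular, circuits have at most four points.

\smallskip

\par Case 1: every circuit has three points. Choose independent points $x_0,\dots,x_N\in E$. Every other point of $E$ lies on a line $x_ix_j$. Two of these lines that carry such points cannot share a vertex, as they would produce a circuit of four points. So there are at most two of them, by \eqref{e:circ} if $p\geq2$ and because $N=3$ if $p=1$. Thus $E$ lies on two lines apart from $N-3\leq p$ points.

\smallskip

\par Case 2: $p\geq2$ and there is a circuit $C=\{x_0,x_1,x_2,y\}$, spanning a plane $P$. Extend $x_0,x_1,x_2$ to independent points $x_0,\dots,x_N\in E$. By (A), \cite[Lemma 3.1 $(i)$]{CT} and \cite[Theorem 1.2]{C06}, the set $E\cap P$ lies on a conic apart from one point. If $E\subset P\cup\{x_3,\dots,x_N\}$, this conic misses at most $N-1=p$ points of $E$.

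\par Otherwise, express a point $z\in E\setminus(P\cup\{x_3,\dots,x_N\})$ in the basis $x_i$. At most three indices occur. If two of them were $\geq3$, we would obtain either a circuit skew to $C$ or, by eliminating the remaining index with the help of $y$, a circuit of six points. Both contradict \eqref{e:circ}. So for some $i\geq3$ the line $zx_i$ meets $P$, at a point $w(z)$.

\par Suppose that a line through two points of $E\setminus P$ meets $P$ at $w$. Then $w$ lies on a side of every triangle with vertices in $E\cap P$, since there is no circuit of five points. The four triangles in $C$ show that $w$ is one of the three diagonal points of this quadrangle, say $w=u_1u_2\cap u_3u_4$ with $C=\{u_1,\dots,u_4\}$. The triangles $uu_1u_3$ and $uu_1u_4$ then show that every $u\in E\cap P$ lies on $u_1u_2\cup u_3u_4$.

\par We claim that $w(z)$ does not depend on $z$. Suppose that $w(z)=u_1u_2\cap u_3u_4$ and $w(z')=u_1u_3\cap u_2u_4$, with corresponding indices $i$ and $i'$. If $i\neq i'$, then $\{z,x_i,z',x_{i'},u_2,u_3\}$ is a circuit of six points. If $i=i'$, then the line $zz'$ meets $P$ at a third diagonal point, collinear with the first two. This is impossible over $\CC$. Hence $E$ lies on the $N=p+1$ lines $u_1u_2$, $u_3u_4$, $wx_3,\dots,wx_N$, which all pass through $w$.\qed

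\subsection{Remarks} The exceptional point in Theorem \ref{T:4} is needed. For the average of $d+2$ general lines, $E^+_{2/(d+3)}(T)$ consists of their intersection points, which lie on no curve of degree $d$.

\par For $p\geq2$, the last two alternatives of Theorem \ref{T:5} place $E$ on a curve of degree at most $p+1$, since $2+\lceil p/2\rceil\leq p+1$. This degree is attained: for the average of the hyperplanes $\{z_i=0\}$, $1\leq i\leq p+1$, of $\PP^{p+1}$, the set $E$ is the union of the $p+1$ coordinate lines through $[1:0:\dots:0]$.

\end{document}
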